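\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\PSL}{{\rm PSL}_2({\bf C})}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\tr}{{\rm tr}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Essential annuli and dynamics on character varieties]{Essential annuli and dynamics on character varieties: a short proof of a theorem of Canary and Storm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact hyperbolizable 3-manifold, other than an interval bundle, whose boundary is non-empty, incompressible and contains no tori. Canary and Storm found a domain of discontinuity for $\Out(\pi_1(M))$ in the $\PSL$-character variety which is larger than the interior of $AH(M)$. We give a short proof of their theorem, based on an area bound for triangulated surfaces. It makes no use of the Tameness Theorem, the Covering Theorem or Schottky groups. Our domain contains every discrete faithful representation for which no essential annulus has parabolic core curve.
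\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, orientable, hyperbolizable 3-manifold whose boundary is non-empty and contains no tori. The conjugacy classes of discrete faithful representations of $\pi_1(M)$ into $\PSL$ form a closed subset $AH(M)$ of the character variety $X(M)$. It is classical that the action of $\Out(\pi_1(M))$ on the interior of $AH(M)$ is properly discontinuous. Canary and Storm \cite{CS} discovered that proper discontinuity often persists across the boundary of $AH(M)$.

Their main theorem is phrased in terms of the characteristic submanifold $\Sigma(M)$, which is defined when $\partial M$ is incompressible. An interval bundle component of $\Sigma(M)$ is {\em tiny} if its base is a three-holed sphere or a two-holed projective plane. The set $AH_n(M)$ consists of those $\rho\in AH(M)$ which have no parabolics in the fundamental group of any frontier annulus of $\Sigma(M)$, nor in that of any component of $\Sigma(M)$ other than a tiny interval bundle.

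\begin{theorem}[{Canary--Storm \cite[Theorem 9.1]{CS}}]\label{main}
Suppose that $M$ has incompressible boundary and is not an interval bundle. Then $AH_n(M)$ lies in an open $\Out(\pi_1(M))$-invariant subset $W(M)$ of $X(M)$ on which the action is properly discontinuous.
\end{theorem}

The purpose of this paper is to give a simpler proof. We work with a set which contains $AH_n(M)$ and is easier to describe. Let $AH_a(M)$ consist of those $\rho\in AH(M)$ which take the core curve of every essential annulus in $M$ to a hyperbolic element.

\begin{theorem}\label{annular}
Theorem \ref{main} holds with $AH_a(M)$ in place of $AH_n(M)$.
\end{theorem}

No more of $AH(M)$ can be included: by an observation of Minsky, recorded in \cite[Section 3]{lee}, no domain of discontinuity meets $AH(M)-AH_a(M)$.

We also prove the two forms of the main theorem which appear in the introduction of \cite{CS}, as Theorems 1.5 and 1.3 respectively. (Theorems 1.1 and 1.2 of that paper, on closed points and on the failure of proper discontinuity, are separate results which we neither use nor reprove.)

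\begin{corollary}\label{bigger}
In the situation of Theorem \ref{main}, the set $W(M)$ contains ${\rm int}(AH(M))$ as a proper subset.
\end{corollary}

\begin{corollary}\label{all}
If $M$ contains no primitive essential annulus, then all of $AH(M)$ lies in an open invariant subset of $X(M)$ on which $\Out(\pi_1(M))$ acts properly discontinuously. Hence $AI(M)=AH(M)/\Out(\pi_1(M))$ is Hausdorff.
\end{corollary}

The proof in \cite{CS} writes a finite index subgroup of $\Out(\pi_1(M))$ as an extension of surface mapping class groups by a group of Dehn twists. Each factor is detected on a free subgroup of $\pi_1(M)$, whose image is shown to be Schottky. For the surface factors this requires the Tameness Theorem \cite{agol,CG} and the Covering Theorem \cite{cover}. For the twists it requires special ``registering'' subgroups, built by Klein combination. One then appeals to the dynamics of $\Out(F_n)$ on Schottky or primitive-stable representations. The generalizations of Canary--Magid \cite{CMag} and Canary--Lee--Stover \cite{CLS} follow the same plan.

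We need none of these steps. From the theory of $\Out(\pi_1(M))$ we keep only the fact that homeomorphisms supported in $\Sigma(M)$ account for a subgroup of finite index. The only result on Kleinian groups in the proof of Theorem \ref{annular} is the thick-thin decomposition.

Our method is closest to that of Lee \cite{lee}, who treated twisted interval bundles over closed surfaces. She used the area of simplicial hyperbolic surfaces and Bonahon's Bounded Diameter Lemma \cite{bonahon} to keep the geodesic representatives of simple curves in a compact set, and then applied the stability of quasi-geodesics as Minsky \cite{minsky} had done for free groups. (See \cite{RA,MW} for later uses of this strategy.) Lemmas \ref{surface} and \ref{stable} are versions of these two arguments. What we add is the use of paths with endpoints on the frontier of $\Sigma(M)$ in place of closed geodesics. Such paths can be concatenated, so estimates in the pieces of $M$ combine at once into an estimate on all of $\pi_1(M)$, and the group $\Out(\pi_1(M))$ never has to be taken apart.

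\bigskip\noindent
{\bf Outline of paper:} Section 2 states the background results. In section 3 we show that if $\rho\in AH_a(M)$, then the images of a based loop under all homeomorphisms supported in $\Sigma(M)$ have geodesic representatives in one compact subset of $N_\rho$. In section 4 we deduce Theorem \ref{annular}. Section 5 checks that $AH_n(M)\subset AH_a(M)$ and obtains Theorem \ref{main} and Corollary \ref{bigger}. Section 6 rules out compressible boundary in Corollary \ref{all}.

\section{Preliminaries}

Throughout, $M$ is a compact, connected, orientable, hyperbolizable 3-manifold whose boundary is non-empty and contains no tori, and $\Gamma=\pi_1(M)$. We exclude the ball, which is an interval bundle and for which Corollary \ref{all} is trivial. Thus every component of $\partial M$ has genus at least two. By Thurston's Hyperbolization Theorem (see \cite{morgan}), $\Gamma$ is isomorphic to a non-elementary convex cocompact Kleinian group of infinite covolume. In particular, its maximal abelian subgroups are infinite cyclic. Their generators are called {\em indivisible}.

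\subsection{The character variety}

We use the following standard facts about $X(M)=\Hom(\Gamma,\PSL)/\!/\PSL$ (see \cite{HP,kap}). It is an affine algebraic set. The functions $\tr^2_g(\rho)=\tr^2\rho(g)$, for $g\in\Gamma$, are regular and separate its points. The projection from $\Hom(\Gamma,\PSL)$ is open at each irreducible representation, so at each discrete faithful one. We let $\Out(\Gamma)$ act by precomposition, and use the same letter for a representation and its image in $X(M)$.

\subsection{Topological background}

A properly embedded annulus is {\em essential} if it is $\pi_1$-injective and not properly homotopic into $\partial M$. It is {\em primitive} if its core curve is indivisible.

Suppose that $\partial M$ is incompressible. The characteristic submanifold $\Sigma=\Sigma(M)$ of Jaco--Shalen \cite{JS} and Johannson \cite{joh} has the following properties (see also \cite[Chapter 5]{CM}). Its frontier $Fr(\Sigma)$ is a finite union of essential annuli. Each component is a solid torus, or an interval bundle over a compact surface of negative Euler characteristic which meets $\partial M$ in its $\partial I$-bundle. In an interval bundle component, the vertical annulus over a homotopically non-trivial two-sided simple closed curve is essential in $M$. Every essential annulus can be properly isotoped to such a vertical annulus or into a solid torus component.

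Let $\mathcal H$ be the group of homeomorphisms of $M$ which are the identity on $M-\Sigma$, and hence on $Fr(\Sigma)$. The following consequence of Johannson's theory combines \cite[Lemma 4.2.1]{VGF} with \cite[Main Topological Theorem 2]{CM}.

\begin{theorem}\label{index}
If $\partial M$ is incompressible, then the image $J(M)$ of $\mathcal H$ in $\Out(\Gamma)$ has finite index.
\end{theorem}

In section 5 we also use relative compact cores \cite{McC}. If $Y$ is a 3-manifold with finitely generated fundamental group and $P$ is a compact subsurface of $\partial Y$, then there is a compact connected submanifold $R$ with $R\cap\partial Y=P$ whose inclusion induces an isomorphism of fundamental groups. If $Y$ is irreducible, one may take $R$ to be irreducible.

\subsection{Hyperbolic background}

An element of $\PSL$ is {\em hyperbolic} if it has positive translation length. Fix $\delta$ so that geodesic triangles in $\Hy$ are $\delta$-thin and any four points satisfy
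\begin{equation}\label{four}
d(w,x)+d(y,z)\le\max\{d(w,y)+d(x,z),\ d(w,z)+d(x,y)\}+\delta .
\end{equation}

For $\rho\in AH(M)$, let $N_\rho=\Hy/\rho(\Gamma)$ and let $m_\rho:M\to N_\rho$ be a homotopy equivalence inducing $\rho$.

Fix $\mu>0$ smaller than the Margulis constant, and let $N$ be a complete orientable hyperbolic 3-manifold. For $\epsilon\le\mu$, each component of the open set where the injectivity radius is less than $\epsilon$ is either a bounded {\em $\epsilon$-tube} or an {\em $\epsilon$-cusp}, and a bounded set meets only finitely many components (see \cite{BP}). Homotopically non-trivial loops in a cusp are parabolic. Let $N^0$ be the complement of the $\mu$-cusps. The distance from $N^0$ to the $\epsilon$-cusps tends to infinity as $\epsilon\to0$.

\section{Confined families of paths}

A family of paths in $N$, all with the same initial point and the same terminal point, is {\em confined} if their geodesic representatives, relative to the endpoints, lie in a single compact subset of $N$. In this section we show that the $\mathcal H$-orbit of a loop is confined in $N_\rho$ whenever $\rho\in AH_a(M)$.

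A single path is confined, and we have two further simple observations.
\begin{enumerate}
\item[(C1)] If $\mathcal A$ and $\mathcal B$ are confined and the paths of $\mathcal A$ end where those of $\mathcal B$ begin, then $\{\alpha*\beta:\alpha\in\mathcal A,\ \beta\in\mathcal B\}$ is confined. This holds because triangles in $\Hy$ are $\delta$-thin.
\item[(C2)] The powers of a loop representing a hyperbolic element are confined. This holds because a closed metric neighborhood of the axis is convex and has compact image in $N$.
\end{enumerate}

Our remaining source of confined families is a bounded diameter argument for surfaces whose boundary is held fixed.

\begin{lemma}\label{surface}
Let $F$ be a compact connected surface with non-empty boundary, and let $\mathcal F$ be a family of $\pi_1$-injective maps $F\to N$ which all agree on $\partial F$. Suppose that no $f\in\mathcal F$ takes a simple closed curve to a parabolic loop. If $\alpha$ is a path in $F$ with endpoints on $\partial F$, then $\{f\circ\alpha:f\in\mathcal F\}$ is confined.
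\end{lemma}

\begin{proof}
View $F$ as a disk with bands attached, and cut the disk and the bands along diagonals. This divides $F$ into some number $k$ of triangles, each having three distinct vertices, with all vertices on $\partial F$. Up to homotopy, $\alpha$ is a concatenation of edges and paths in $\partial F$, so by (C1) we may assume that it is an edge.

Again by (C1), we are free to drag the images of the vertices along paths independent of $f$. Moving them one at a time off countably many geodesics, we arrange that no geodesic in $\Hy$ contains lifts of the images of three different vertices. Now homotope each $f$, fixing the vertices, so that edges map to geodesic arcs and triangles to totally geodesic triangles. These triangles are non-degenerate, so $f$ induces a path metric on $F$ for which it is 1-Lipschitz. There are no interior vertices, so the interior of $F$ is a smooth hyperbolic surface, of area less than $k\pi$. The compact set $K_0=f(\partial F)$ does not depend on $f$. It suffices to find a compact set which contains $f(F)$ for every $f$.

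We use the following dichotomy twice.
\begin{enumerate}
\item[$(*)$] If $d(f(y),K_0)>r$, then either $y$ is the center of an embedded open hyperbolic disk of radius $r$, whose area exceeds $\pi r^2$, or $y$ lies on a homotopically non-trivial simple closed curve of length less than $2r$.
\end{enumerate}
Indeed, $d(y,\partial F)>r$. If a disk growing about $y$ touches itself before its radius reaches $r$, then two of its radii form an embedded geodesic bigon. By the Gauss--Bonnet theorem this bigon does not bound a disk.

When $r=\sqrt k$, the area bound excludes the first alternative. So if $f(y)$ were farther than $\sqrt k$ from $K_0\cup N^0$, then $f$ would map a non-trivial simple closed curve into a cusp, contrary to hypothesis. Hence there is $\epsilon\in(0,\mu)$, independent of $f$, such that $f(F)$ misses the $\epsilon$-cusps.

Define compact sets $K_0\subset K_1\subset\cdots$ as follows. To obtain $K_j$, take the open $2\epsilon$-neighborhood of $K_{j-1}$, add all $\epsilon$-tubes which meet it, and pass to the closure. The frontier of $K_j$ then misses all $\epsilon$-tubes and has distance at least $2\epsilon$ from $K_{j-1}$.

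Suppose that $f(F)\not\subset K_q$. Since $F$ is connected, there are points $y_1,\ldots,y_q$ with $f(y_j)$ in the frontier of $K_j$. The point $f(y_j)$ lies in no $\epsilon$-tube or $\epsilon$-cusp, so the injectivity radius there is at least $\epsilon$. Since $f$ is $\pi_1$-injective, $(*)$ gives an embedded disk of radius $\epsilon$ about $y_j$. These disks are disjoint, because the points $f(y_j)$ are at least $2\epsilon$ apart. Therefore $q\pi\epsilon^2<k\pi$. So if we fix $q\ge k/\epsilon^2$, then $f(F)\subset K_q$ for every $f$.
\end{proof}

\begin{prop}\label{orbit}
Suppose that $M$ has incompressible boundary and is not an interval bundle. If $\rho\in AH_a(M)$ and $\gamma$ is a loop based on $Fr(\Sigma)$, then $\{m_\rho\circ h\circ\gamma:h\in\mathcal H\}$ is confined in $N_\rho$.
\end{prop}

\begin{proof}
After a homotopy, $\gamma$ is a finite concatenation of paths with endpoints on $Fr(\Sigma)$, each lying in $\overline{M-\Sigma}$ or in a component $V$ of $\Sigma$. By (C1) it suffices to treat one such path $\alpha$. If $\alpha$ lies in $\overline{M-\Sigma}$, then $h\circ\alpha=\alpha$ for all $h$. Otherwise, notice that each $h$ preserves $V$, since it preserves $\Sigma$ and fixes the non-empty set $Fr(V)$.

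If $V$ is a solid torus, then $h\circ\alpha$ is homotopic to $\alpha*c^j$ for some $j$, where $c$ is a fixed loop generating $\pi_1(V)$. A power of $c$ is homotopic to the core of a frontier annulus, so $\rho(c)$ is hyperbolic. We conclude by (C1) and (C2).

If $V$ is an interval bundle, let $F\subset V$ be the surface formed by the midpoints of the fibers. Up to homotopy and concatenation with paths in $Fr(V)$, we may assume that $\alpha$ lies in $F$ and has endpoints on $\partial F$. The maps $m_\rho\circ h|_F$ are $\pi_1$-injective and agree on $\partial F\subset Fr(V)$. If $\beta$ is a non-trivial simple closed curve on $F$, then $\beta$ (if it is two-sided) or $\beta^2$ (if it is one-sided) is homotopic to the core of an essential vertical annulus $A$. The annulus $h(A)$ is also essential, so $\rho(h(\beta))$ is hyperbolic. Thus Lemma \ref{surface} applies.
\end{proof}

\section{Proper discontinuity near $AH_a(M)$}

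In this section we prove Theorem \ref{annular}. We first show that long elements of a confined set stay long when the representation is perturbed. We then show how to pass from bounded characters to bounded representations without leaving a confined set.

\subsection{Perturbing the representation}

Fix a discrete faithful representation $\rho$ of $\Gamma$ and a point $x\in\Hy$. For any representation $\sigma$, write $|g|_\sigma=d(x,\sigma(g)x)$. We call $E\subset\Gamma$ {\em confined} if the segments $[x,\rho(g)x]$, for $g\in E$, project to a confined family of loops in $N_\rho$. Equivalently, they all lie within some distance $D$ of the orbit $\rho(\Gamma)x$. The next proof is the usual local-to-global argument for broken geodesics (compare \cite[Chapter 5]{GH}).

\begin{lemma}\label{stable}
If $E$ is confined, then there are $L>0$ and a neighborhood $U$ of $\rho$ in $\Hom(\Gamma,\PSL)$ such that
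$$|g|_\sigma\ge \frac{|g|_\rho}{L}-2\qquad\text{for all } g\in E \text{ and }\sigma\in U.$$
\end{lemma}

\begin{proof}
Let $L=4D+\delta+3$. Only finitely many $u\in\Gamma$ have $|u|_\rho\le 4L+2D$. Let $U$ be the set of $\sigma$ such that $|u|_\sigma$ and $|u|_\rho$ differ by less than $1$ for all of them.

Let $g\in E$ and $\sigma\in U$. We may assume that $q=\lfloor |g|_\rho/L\rfloor\ge1$. Divide $[x,\rho(g)x]$ into $q$ pieces of equal length $t\in[L,2L)$, and choose $1=g_0,g_1,\ldots,g_q=g$ so that $\rho(g_i)x$ is within $D$ of the $i^{th}$ division point. Put $z_i=\sigma(g_i)x$. The definition of $U$ applies to $g_{i-1}^{-1}g_i$ and $g_{i-1}^{-1}g_{i+1}$, and gives
$$d(z_{i-1},z_i)\le t+2D+1,\qquad d(z_{i-1},z_{i+1})\ge 2t-2D-1.$$
Let $r_i=d(z_0,z_i)$. For $0<i<q$, inequality (\ref{four}) for $z_0,z_i,z_{i-1},z_{i+1}$ yields
$$\max\{r_{i-1},r_{i+1}\}\ge r_i+t-4D-2-\delta\ge r_i+1.$$
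Since $r_0\le r_1$, induction shows that $r_{i+1}\ge r_i+1$ for $0<i<q$. Therefore $|g|_\sigma=r_q\ge q-1\ge |g|_\rho/L-2$.
\end{proof}

\subsection{Conjugating by powers of one element}

\begin{lemma}\label{conj}
Let $S\subset\Gamma$ be finite and let $a\in\Gamma$. Suppose that the representations $\tau_n$ project into a compact subset of $X(M)$ and that $\tau_n(a)$ converges to a hyperbolic element. Then there are integers $k_n$ such that $\{\tau_n(a^{k_n}sa^{-k_n})\}$ is bounded in $\PSL$ for each $s\in S$.
\end{lemma}

\begin{proof}
After conjugating by a convergent sequence, $\tau_n(a)=\pm{\rm diag}(\lambda_n,\lambda_n^{-1})$, where $\lambda_n\to\lambda$ and $|\lambda|>1$. We may discard finitely many terms, so assume that $|\lambda_n|>1$. Write $\tau_n(g)=\pm(g_{ij})$, suppressing $n$. For fixed $g$, the traces $g_{11}+g_{22}$ and $\lambda_ng_{11}+\lambda_n^{-1}g_{22}$ of $g$ and $ag$ are bounded, so $g_{11}$ and $g_{22}$ are bounded. Since $\pm(st)_{11}=s_{11}t_{11}+s_{12}t_{21}$, it follows that $b_nc_n$ is bounded, where
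$$b_n=\max_{s\in S}|s_{12}|\qquad\text{and}\qquad c_n=\max_{t\in S}|t_{21}|.$$
Conjugation by $\tau_n(a)^k$ fixes diagonal entries, multiplies $b_n$ by $|\lambda_n|^{2k}$ and divides $c_n$ by the same factor. If $b_n\ne0$, choose $k_n$ to move $b_n$ into $[1,|\lambda_n|^2]$. If $b_n=0$, choose $k_n$ to make $c_n\le1$. All entries are then bounded.
\end{proof}

\subsection{Assembly}

Let $W(M)$ be the union of all open sets $O\subset X(M)$ with the following property: for each compact $C\subset X(M)$, the set $O\circ\phi$ meets $C$ for only finitely many $\phi\in\Out(\Gamma)$. Then $W(M)$ is open and invariant. The action on it is properly discontinuous, since each compact subset is covered by finitely many such sets $O$. So our goal takes the following form.

\medskip\noindent
{\bf Theorem \ref{annular}.} {\em If $M$ has incompressible boundary and is not an interval bundle, then $AH_a(M)\subset W(M)$.}

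\begin{proof}
By Theorem \ref{index}, $\Out(\Gamma)$ is a finite union of cosets $J(M)\psi_i$. Replacing $C$ by $\bigcup_i C\circ\psi_i^{-1}$, we see that the property defining $W(M)$ need only be checked for $\phi\in J(M)$. If $\Sigma$ is empty, then $J(M)$ is trivial and we are done.

Otherwise, base $\Gamma$ at a point on the core curve $a$ of a frontier annulus. Every $h\in\mathcal H$ induces an automorphism $h_*$ of $\Gamma$ fixing $a$. Let $S$ be a finite generating set, let $\rho\in AH_a(M)$, and let $x$ be the image of the base point under the $\rho$-equivariant lift of $m_\rho$. Since $\rho(a)$ is hyperbolic, Proposition \ref{orbit}, (C1) and (C2) show that
$$E=\{a^kh_*(s)a^{-k}\ :\ k\in{\bf Z},\ h\in\mathcal H,\ s\in S\}$$
is confined. Take $U$ as in Lemma \ref{stable}, and shrink it to a compact neighborhood of $\rho$ on which $\sigma(a)$ is always hyperbolic. We claim that the interior $O$ of its image in $X(M)$ has the required property, so that $\rho\in W(M)$.

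If not, there are $\sigma_n\in U$ and $h_n\in\mathcal H$, with the $h_n$ distinct in $\Out(\Gamma)$, such that the representations $\tau_n=\sigma_n\circ(h_n)_*$ project into a compact subset of $X(M)$. After passing to a subsequence, $\tau_n(a)=\sigma_n(a)$ converges to a hyperbolic element. Take $k_n$ as in Lemma \ref{conj} and set
$$\phi_n(g)=a^{k_n}(h_n)_*(g)a^{-k_n}.$$
For each $s\in S$, the sequence $|\phi_n(s)|_{\sigma_n}$ is bounded. Since $\phi_n(s)\in E$, Lemma \ref{stable} shows that $|\phi_n(s)|_\rho$ is bounded too. As $\rho$ is discrete and faithful, $\phi_n(s)$ takes only finitely many values. So there are only finitely many automorphisms among the $\phi_n$, although their outer classes are distinct. This is a contradiction.
\end{proof}

\section{Non-primitive annuli and the space $AH_n(M)$}

The definition of $AH_n(M)$ places no condition on M\"obius bands in tiny interval bundles. In this section we check that none is needed. The corresponding fact for solid torus components is derived in \cite[Lemma 8.1]{CS} from Johannson's Classification Theorem. We use duality instead.

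\begin{lemma}\label{root}
Suppose that $\partial M$ is incompressible and that $A$ is an essential annulus which is not primitive. Then every $\rho\in AH(M)$ takes the core of $A$ to a hyperbolic element.
\end{lemma}

\begin{proof}
A component of $\partial A$ represents $c^p$, with $c$ indivisible and $p\ge2$. Suppose that $\rho(c)$ is parabolic. A relative compact core for $N_\rho^0$ is then a compact 3-manifold $R$, homotopy equivalent to $M$, in which $c$ is homotopic into the boundary. Let $M_c$ and $R_c$ be the covers associated to $\langle c\rangle$. They are properly homotopy equivalent, so duality with compactly supported cohomology gives
$$H_1(M_c,\partial M_c)\cong H^2_{\rm cpt}(M_c)\cong H^2_{\rm cpt}(R_c)\cong H_1(R_c,\partial R_c).$$
For $Y=M_c$ or $R_c$, the exact sequence of the pair shows that $H_1(Y,\partial Y)$ has the same torsion subgroup as the cokernel of $H_1(\partial Y)\to H_1(Y)={\bf Z}$. For $R_c$ this cokernel is trivial. We obtain a contradiction by showing that for $M_c$ it is ${\bf Z}/p{\bf Z}$.

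Since $\partial M$ is incompressible, each component of $\partial M_c$ is a plane or a $\pi_1$-injective open annulus. One of the annuli has as its core a lift $u$ of a component of $\partial A$, of class $\pm p$. Let $v$ be the core of any other. Choose a compact core for $M_c$ whose boundary contains $u$ and $v$. Its first Betti number is one, so its boundary has total genus at most one. Thus $u$ and $v$ are disjoint non-trivial simple closed curves on the same torus. They are therefore parallel, and $v$ also has class $\pm p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{annular}, it suffices to show that each $\rho\in AH_n(M)$ takes the core of each essential annulus $A$ to a hyperbolic element. This is immediate from the definition unless $A$ is isotopic to a vertical annulus over a non-peripheral curve in the base of a tiny interval bundle. Such a curve, being two-sided and non-trivial, bounds a M\"obius band. So $A$ is not primitive, and Lemma \ref{root} applies.
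\end{proof}

\begin{proof}[Proof of Corollary \ref{bigger}]
By Sullivan \cite{sullivan}, representations in ${\rm int}(AH(M))$ have no parabolics, so they lie in $W(M)$. It remains to find a point of $\partial AH(M)$ without parabolics. We use an argument going back to Bers \cite{bers}.

Let $\rho_0\in AH(M)$ be convex cocompact. It has non-trivial quasiconformal deformations, so it lies on an irreducible affine curve $Y\subset X(M)$. For each $g\ne1$, the function $\tr_g^2-4$ is non-zero at $\rho_0$, so it has finitely many zeros on $Y$. Removing all these zeros, a countable set, leaves a connected set $Y'$ containing $\rho_0$. Some $\tr^2_g$ is non-constant on $Y$ and so omits only finitely many values there. It therefore takes a value in $(0,4)$ at a point of $Y'$, and this point is not in $AH(M)$. By connectedness, $Y'$ meets $\partial AH(M)$.
\end{proof}

\section{Manifolds without primitive essential annuli}

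Corollary \ref{all} does not assume that $\partial M$ is incompressible, so it requires one more topological fact. This is \cite[Proposition 7.4]{CS}. We include a proof which uses the same band sum, but avoids the decomposition into compression bodies.

\begin{prop}\label{compress}
If $\partial M$ is compressible, then $M$ contains a primitive essential annulus.
\end{prop}

\begin{proof}
We first show that every one-holed torus $T\subset\partial M$ contains a simple closed curve which is indivisible in $\Gamma$. Let $a,b\in\Gamma$ be the images of standard generators of $\pi_1(T)$.

If $a$ and $b$ commute, they generate a cyclic group, so a primitive class in $H_1(T)$ dies in $\Gamma$. By Dehn's Lemma, some non-separating simple closed curve in $T$ bounds a disk in $M$. A simple closed curve in $T$ which crosses it once has intersection number $\pm1$ with the disk, so is indivisible.

If they do not commute, we show that $g_n=a^nb$, which is represented by a simple closed curve in $T$, is indivisible for large $n$. Regard $\Gamma$ as a convex cocompact group, and let $\ell$ be the axis of $a$, running from $a^-$ to $a^+$. Distinct axes in $\Gamma$ have no common endpoint and $b$ does not preserve $\ell$, so $b^{-1}(a^-)\ne a^\pm$. The geodesic $\ell'$ from $b^{-1}(a^-)$ to $a^+$ shares exactly one endpoint with $\ell$, so it is not a translate of $\ell$. Hence it contains a point $y$ outside the closed set $\Gamma\ell$. The axes of the $g_n$ converge to $\ell'$, so they contain points $y_n\to y$. The segments $[y_n,g_ny_n]$ have lengths tending to infinity and endpoints a bounded distance from $\ell$. Their middle thirds therefore lie within distance $o(1)$ of $\ell$. If $g_n=c^p$ with $p\ge2$, then $c^{\lfloor p/2\rfloor}y_n$ lies in the middle third. If this happened for infinitely many $n$, we would have $y\in\Gamma\ell$, which is false.

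Now choose a compressing disk $D$, with $\partial D$ non-separating in its component of $\partial M$ if this is possible. Then $\partial D$ bounds no one-holed torus in $\partial M$, since otherwise the commuting case above would supply a non-separating choice. The component of $\partial M$ containing $\partial D$ has genus at least two, so it contains a one-holed torus disjoint from $\partial D$, and hence an indivisible simple closed curve $\alpha$ disjoint from $\partial D$. Join $\alpha$ to $\partial D$ by a band to obtain a pair of pants $P\subset\partial M$ bounded by $\alpha$, $\partial D$ and a third curve $\beta$. Pushing the interior of $P\cup D$ into the interior of $M$ gives a properly embedded annulus $A$ with indivisible core.

If $A$ were not essential, then $\alpha$ and $\beta$ would be homotopic in $\partial M$ and would bound an annulus $B\subset\partial M$. The curve $\partial D$ is non-trivial in $\partial M$ and not parallel to $\alpha$, so $B$ does not contain $P$. Then $P\cup B$ would be a one-holed torus bounded by $\partial D$, a contradiction.
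\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
By Proposition \ref{compress}, $\partial M$ is incompressible. If $M$ were an interval bundle, its base would be closed and of negative Euler characteristic, and the vertical annulus over a two-sided non-separating curve would be primitive and essential. So Theorem \ref{annular} applies, and Lemma \ref{root} gives
$$AH(M)=AH_a(M)\subset W(M).$$
The quotient of the locally compact Hausdorff space $W(M)$ by a properly discontinuous action is Hausdorff, and hence so is its subspace $AI(M)$.
\end{proof}

\end{document}
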